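\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\E{{\mathbb{E}}}
\def\sH{{\mathcal{H}}}
\def\sN{{\mathcal{N}}}
\def\one{{\mathbf{1}}}
\def\tr{{\mathrm{Tr}\,}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\i}{\mathrm{i}}

\begin{document}

\title[Spectral shift for contractions via random truncations]{Higher order spectral shift for contractions via random triangular truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Potapov--Skripka--Sukochev estimates for derivatives of polynomials along a segment of contractions, and of the existence of integrable spectral shift functions of all orders. The only singular integral estimate used is the theorem of M.~Riesz for matrix-valued functions.
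\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ and $B$ be bounded operators whose difference lies in the Schatten class $S^n$. A spectral shift function of order $n$ for this pair is an integrable function $\eta_n$ such that
\begin{equation}
\label{tf}
\tr\bigg(f(A)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f\big(B+t(A-B)\big)\Big|_{t=0}\bigg)=\int f^{(n)}(z)\,\eta_n(z)\,dz
\end{equation}
for all polynomials $f$. For self-adjoint operators, with integration over $\R$, it was constructed by Krein \cite{Krein} for $n=1$, by Koplienko \cite{Koplienko} for $n=2$, and by Potapov, Skripka and Sukochev \cite{PSS} for $n\geq3$. For contractions, with integration over the unit circle $\T$, the case $n=2$ is due to Potapov and Sukochev \cite{PS-circle}, the case $n\geq 3$ to Potapov, Skripka and Sukochev \cite{PSS-contr}, and the case $n=1$ to Malamud, Neidhardt and Peller \cite{MNP1,MNP2}.

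The main difficulty for $n\geq 3$ is to bound operator derivatives in terms of the supremum of $f^{(n)}$ alone. The proof in \cite{PSS-contr} uses the multiplier theorem of \cite{KPSS}, a factorization of triangular operators with an interpolation argument going back to \cite{PS-Acta}, and several integral decompositions of symbols on the circle. In the self-adjoint case, Caspers and Reimann \cite{CR} gave another proof, with the sharp growth of the constants. It combines the H\"ormander--Mikhlin--Schur theorem \cite{CGPT} with Fourier expansions of homogeneous functions of several variables. Also in the self-adjoint case, the trace of a derivative has positivity properties \cite{Heinavaara,PrSk}; we do not know how to get the whole range of Schatten norm estimates from them.

In this paper, we prove the results of \cite{PSS-contr} without any of these tools, by an argument that applies to every $n\geq1$.

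\begin{notations}
\label{hyp}
\begin{enumerate}
\item The operators $U_0$ and $U_1$ are contractions on a separable Hilbert space $\sH$. We put $V:=U_1-U_0$ and $U_t:=U_0+tV$ for $0\leq t\leq1$.
\item For a polynomial $f$, bounded operators $U,X$, and $n\geq0$, we put
\[D_n(f;U,X):=\frac{d^n}{dt^n}f(U+tX)\Big|_{t=0}.\]
For $n\geq1$, we put $R_n(f,U_0,V):=f(U_1)-\sum_{k=0}^{n-1}\frac1{k!}D_k(f;U_0,V)$.
\end{enumerate}
\end{notations}

The statements to be proved are \cite[Theorems 1.2 and 1.3]{PSS-contr}.

\begin{theorem}
\label{thm:MainEst}
Let $n\in\N$. There are constants $c_{n,\alpha}$ and $c_n$ such that, in Notations \ref{hyp}, the following hold for all polynomials $f$ and all $t\in[0,1]$.
\begin{enumerate}
\item If $n<\alpha<\infty$ and $V\in S^\alpha$, then
\[\|D_n(f;U_t,V)\|_{\alpha/n}\leq c_{n,\alpha}\|f^{(n)}\|_{L^\infty(\T)}\|V\|_\alpha^n.\]
\item If $V\in S^n$, then
\[|\tr D_n(f;U_t,V)|\leq c_n\|f^{(n)}\|_{L^\infty(\T)}\|V\|_n^n.\]
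\end{enumerate}
\end{theorem}

The constant in (i) is denoted by $c_n$ in \cite{PSS-contr}, but the proof given there produces a constant that depends on $\alpha$. Remark \ref{alpha} shows that this dependence is necessary.

\begin{theorem}
\label{existence}
Let $n\in\N$ and, in Notations \ref{hyp}, let $V\in S^n$. There is $\eta_n\in L^1(\T)$ such that
\[\tr R_n(f,U_0,V)=\int_\T f^{(n)}(z)\,\eta_n(z)\,dz\quad\text{for all polynomials } f,\]
and $\int_\T|\eta_n(z)|\,|dz|\leq \frac{c_n}{n!}\|V\|_n^n$, with $c_n$ as in Theorem \ref{thm:MainEst}.
\end{theorem}

Our main device is the following. Throw independent uniform points on an interval, and let $\tau(\lambda,\mu)$ be the first of them to land between $\lambda$ and $\mu$. Then $\frac{g(\mu)-g(\lambda)}{\mu-\lambda}=\E\,g'(\tau(\lambda,\mu))$. On the other hand, every $\pm1$-valued function of $\tau$ has the form
\[\sgn(\mu-\lambda)\,\sgn(\sigma(\mu)-\sigma(\lambda)),\]
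so it is a product of two triangular multipliers, the second taken in a different ordering of the basis. This already yields the Schur multiplier estimate behind the Lipschitz theorem of \cite{PS-Acta}. The same random points separate the variables in the passage to higher orders. Two further observations shorten the rest. Divided differences on the circle are averages of divided differences on the line, so unitaries need no separate treatment. The existence of a density $\eta_n$ follows from the estimates and the parallelogram law.

Several ingredients are borrowed. The induction on the number of variables by insertion of nodes comes from \cite{PSS}, and we use it with repeated nodes as in \cite{CR}. The trace identity of Lemma \ref{TrDer}, the use of dilations, and the approximation scheme of Section \ref{sec3} follow \cite{PSS-contr,PS-circle}. Selecting the first random point in a set is known in computer science as min-wise hashing \cite{Broder}. Lemma \ref{compare} is a standard transference argument (cf.\ \cite{BGM}), Lemma \ref{Cayley} is a divided difference form of Bol's identity \cite{Bol}, and Lemma \ref{smooth} is a smoothness estimate in the sense of Kato \cite{Kato}. Schur multipliers built on binary trees, a structure also generated by our random points, are treated by martingale methods in \cite{Tian}. We have not found Lemmas \ref{first} and \ref{separate} in the literature. Unlike \cite{CR}, we do not obtain the sharp growth of the constants.

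Section \ref{sec2} contains the proof of Theorem \ref{thm:MainEst} and Section \ref{sec3} that of Theorem \ref{existence}. We write $\|\cdot\|_p$ for the norm of $S^p$. The norm $\|\cdot\|_\infty$ is the supremum over $\T$ for polynomials in $z$, and over $\R$ for functions of a real variable.

\section{Proof of the estimates for derivatives.}
\label{sec2}

Expanding $(U+tX)^m$ gives
\begin{equation}
\label{PolDer}
D_n(z^m;U,X)=n!\sum_{\substack{k_0,\dots,k_n\geq0\\k_0+\dots+k_n=m-n}}U^{k_0}XU^{k_1}\cdots XU^{k_n},
\end{equation}
where the sum is empty if $m<n$. We begin with two routine reductions.

\begin{lemma}
\label{TrDer}
If $U$ is bounded, $X\in S^n$, and $f$ is a polynomial, then
\[\tr D_n(f;U,X)=\tr\big(XD_{n-1}(f';U,X)\big).\]
\end{lemma}

\begin{proof}
For $X$ of finite rank, cyclicity of the trace gives $\tr D_1(f;U+tX,X)=\tr(Xf'(U+tX))$, and we differentiate this $n-1$ times at $t=0$. By \eqref{PolDer} and H\"older's inequality, both sides of the asserted identity are continuous in $X\in S^n$.
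\end{proof}

\begin{lemma}
\label{tomatrices}
Let $n<\alpha<\infty$. Suppose that
\begin{equation}
\label{general}
\|D_n(f;U,X)\|_{\alpha/n}\leq c_{n,\alpha}\|f^{(n)}\|_\infty\|X\|_\alpha^n
\end{equation}
whenever $U$ is a unitary matrix and $X$ is a matrix of the same size. Then \eqref{general} holds for every contraction $U$ on $\sH$ and every $X\in S^\alpha$.
\end{lemma}

\begin{proof}
Let $\dim\sH<\infty$. By Egerv\'ary's dilation theorem \cite{Egervary}, there is a unitary $W$ on a finite-dimensional space containing $\sH$ such that $U^k=P_\sH W^k|_\sH$ for $0\leq k\leq\deg f$. By \eqref{PolDer}, $D_n(f;U,X)$ is the compression of $D_n(f;W,X\oplus0)$ to $\sH$, and \eqref{general} follows. In general, let finite rank projections $P_r$ increase to $I$. Then $D_n(f;P_rUP_r,P_rXP_r)\to D_n(f;U,X)$ strongly, and the norm of $S^{\alpha/n}$ is lower semicontinuous for this convergence.
\end{proof}

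Recall \cite[Ch.~4, \S7]{DVL} that the divided difference $g^{[n]}$ of $g\in C^n(\R)$ is the continuous symmetric function on $\R^{n+1}$ given at distinct nodes by
\begin{equation}
\label{Lagrange}
g^{[n]}(\lambda_0,\dots,\lambda_n)=\sum_{j=0}^n g(\lambda_j)\prod_{l\neq j}(\lambda_j-\lambda_l)^{-1}.
\end{equation}
It equals $g^{(n)}(\lambda)/n!$ when all nodes equal $\lambda$. The same definition applies to polynomials and complex nodes; for $z^m$ it gives the sum of all monomials of degree $m-n$ in the nodes. We write $\lambda^{(m)}$ for a node repeated $m$ times.

\begin{definition}
\label{forms}
A \emph{symbol} is a function $m$ on a product $\Lambda\times\Lambda'$ of two disjoint finite subsets of $\R$. We denote by $\|m\|_{M_p}$ the norm on $S^p$ of the entrywise multiplication $x\mapsto m\circ x$ of $\Lambda\times\Lambda'$ matrices. This norm is submultiplicative.

Let $k\geq1$, let $\Lambda_0,\dots,\Lambda_k$ be pairwise disjoint finite subsets of $\R$, and let $p_0,\dots,p_k\in(1,\infty)$ satisfy $\sum_j1/p_j=1$. Indices are read modulo $k+1$. The norm $\sN(\phi)$ of a function $\phi$ on $\Lambda_0\times\dots\times\Lambda_k$ is the least constant such that
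\[\bigg|\sum_{\lambda_0,\dots,\lambda_k}\phi(\lambda_0,\dots,\lambda_k)\prod_{j=0}^kx_j(\lambda_j,\lambda_{j+1})\bigg|\leq\sN(\phi)\prod_{j=0}^k\|x_j\|_{p_j}\]
for all $\Lambda_j\times\Lambda_{j+1}$ matrices $x_j$.
\end{definition}

Three rules follow from the definition and H\"older's inequality.
\begin{itemize}
\item[(a)] $\sN\big(m(\lambda_j,\lambda_{j+1})\,\phi\big)\leq\|m\|_{M_{p_j}}\sN(\phi)$. Indeed, $m$ can be absorbed into $x_j$.
\item[(b)] Let $k\geq2$ and let $\phi$ be independent of $\lambda_j$. Summing over $\lambda_j$ replaces $x_{j-1},x_j$ by their product. Hence $\sN(\phi)$ is at most the norm of $\phi$ as a function of the other $k$ variables, with $p_{j-1},p_j$ replaced by the single exponent $(1/p_{j-1}+1/p_j)^{-1}\in(1,\infty)$. In this shorter cycle, $\lambda_{j-1}$ and $\lambda_{j+1}$ are neighbors.
\item[(c)] If $k=1$, then $\sN(\phi)\leq\|\phi\|_{M_{p_0}}$.
\end{itemize}

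The heart of the matter is the following estimate on the real line, which is a form of the main estimate of \cite{PSS}.

\begin{theorem}
\label{line}
Let $1\leq k\leq n$, let $m_0,\dots,m_k\geq1$ be integers with sum $n+1$, and let $g\in C^n(\R)$. Then
\[\phi(\lambda_0,\dots,\lambda_k):=g^{[n]}\big(\lambda_0^{(m_0)},\dots,\lambda_k^{(m_k)}\big)\]
satisfies $\sN(\phi)\leq C\|g^{(n)}\|_\infty$, where $C$ depends only on $n$ and $p_0,\dots,p_k$.
\end{theorem}

Its proof needs three lemmas. They rest on the matrix form of M.~Riesz's theorem (see \cite{BGM} or \cite[Section 8]{PiXu}): for $1<p<\infty$ there is $A_p\geq1$ such that
\begin{equation}
\label{Riesz}
\Big\|\sum_{l>0}x_l\zeta^l\Big\|_{L^p(\T;S^p)}\leq A_p\Big\|\sum_{l}x_l\zeta^l\Big\|_{L^p(\T;S^p)}
\end{equation}
for all trigonometric polynomials with matrix coefficients of any size. Here the measure on $\T$ is normalized. Riesz's own argument proves \eqref{Riesz}. If $F$ is Hermitian with mean zero, $G$ is its conjugate function, and $p$ is even, then $\int_\T\tr(F+\i G)^p=0$. H\"older's inequality gives $\|G\|^p\leq\sum_{j=1}^p\binom pj\|F\|^j\|G\|^{p-j}$ in $L^p(\T;S^p)$, which bounds $\|G\|/\|F\|$. The other $p$ follow by interpolation and duality.

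Fix $p\in(1,\infty)$. We call a real symbol $v$ a \emph{$K$-label} if $\|\psi(v)\|_{M_p}\leq K\|\psi\|_\infty$ for every bounded function $\psi:\R\to\C$. A real function of a $K$-label is again a $K$-label. A real function of only one of the two variables is a $1$-label, since its functions act as multiplications by diagonal matrices.

\begin{lemma}
\label{compare}
If $v$ is a $K$-label and $v'$ is a $K'$-label, then
\[\|\one_{v<v'}\|_{M_p}\leq A_p(KK')^2,\qquad \|\sgn(v'-v)\|_{M_p}\leq 2A_p(KK')^2.\]
\end{lemma}

\begin{proof}
Replace each value of $v$ and $v'$ by its rank among all the values taken by $v$ or $v'$. Thus we may assume that both are integer-valued. For $\zeta\in\T$, the symbol $m_\zeta:=\zeta^{v'}\zeta^{-v}$ and its reciprocal $m_{\bar\zeta}$ have norm at most $KK'$. Given $x$, let $y:=\one_{v<v'}\circ x$. Then $\zeta\mapsto m_\zeta\circ y$ is the part of $\zeta\mapsto m_\zeta\circ x$ with positive frequencies. By \eqref{Riesz},
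\[\|y\|_p\leq KK'\|m_\zeta\circ y\|_{L^p(\T;S^p)}\leq A_pKK'\|m_\zeta\circ x\|_{L^p(\T;S^p)}\leq A_p(KK')^2\|x\|_p.\]
The second bound follows from $\sgn(v'-v)=\one_{v<v'}-\one_{v'<v}$.
\end{proof}

In particular, the triangular truncation $\one_{\lambda<\mu}$ has norm at most $A_p$.

Let $s_1,s_2,\dots$ be independent points, uniformly distributed in a bounded interval containing all the sets $\Lambda_j$. Almost surely the sequence $(s_l)$ is dense in this interval and avoids the sets $\Lambda_j$; we consider only such sequences. For distinct nodes $\lambda,\mu$, put
\begin{gather*}
\nu(\lambda,\mu):=\min\{l:\ s_l\text{ lies between $\lambda$ and $\mu$}\},\\
\tau(\lambda,\mu):=s_{\nu(\lambda,\mu)},\qquad u(\lambda,\mu):=\frac{\tau(\lambda,\mu)-\lambda}{\mu-\lambda}.
\end{gather*}
For fixed $\lambda,\mu$, the random variable $u(\lambda,\mu)$ is uniform on $(0,1)$.

\begin{lemma}
\label{first}
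For every such sequence $(s_l)$, the symbols $\nu$ and $\tau$ are $8A_p^2$-labels, and $\|u\|_{M_p}$ is bounded by a constant depending only on $p$.
\end{lemma}

\begin{proof}
Given signs $\varepsilon_l=\pm1$, put $\sigma(\lambda):=\sum_l3^{-l}\varepsilon_l\one_{s_l<\lambda}$. Then $\sigma(\mu)-\sigma(\lambda)$ is $\sgn(\mu-\lambda)$ times the sum of $3^{-l}\varepsilon_l$ over those $l$ for which $s_l$ lies between $\lambda$ and $\mu$. The first term of this sum outweighs all the others together, so
\begin{equation}
\label{key}
\varepsilon_{\nu(\lambda,\mu)}=\sgn(\mu-\lambda)\,\sgn\big(\sigma(\mu)-\sigma(\lambda)\big).
\end{equation}
Lemma \ref{compare} gives $\|\varepsilon_\nu\|_{M_p}\leq4A_p^2$. Since $\nu$ takes finitely many values, every function of $\nu$ with values in $[-1,1]$ is a convex combination of symbols $\varepsilon_\nu$. Taking real and imaginary parts, we see that $\nu$ is an $8A_p^2$-label. So is $\tau$, which is a function of $\nu$.

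Now keep $(s_l)$ fixed, and let $\tau'$ be defined by a new random sequence $(s_l')$. As $\tau'(\lambda,\mu)$ is uniform between $\lambda$ and $\mu$,
\[2u-1=\sgn(\mu-\lambda)\,\E'\sgn(\tau-\tau'),\]
where $\E'$ is the average over $(s'_l)$. Lemma \ref{compare} bounds both factors.
\end{proof}

For the next lemma, let $k\geq2$, fix $j$, and abbreviate
\begin{equation}
\label{abc}
a:=\lambda_{j-1},\quad c:=\lambda_j,\quad b:=\lambda_{j+1},\quad \chi_j:=\one_{a<c}\one_{b<c},\quad\theta:=\frac{c-b}{c-a}.
\end{equation}
We have $\theta>0$ where $\chi_j=1$, and products containing $\chi_j$ are understood to vanish elsewhere. For $q,r\in\N$, let $\rho_{q,r}:=\min(\theta^q,\theta^{-r})$.

\begin{lemma}
\label{separate}
For every function $\psi$ on $\Lambda_0\times\dots\times\Lambda_k$,
\[\sN(\chi_j\rho_{q,r}\psi)\leq C\sN(\psi),\]
where $C$ depends only on $q,r,p_{j-1},p_j$.
\end{lemma}

\begin{proof}
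Let $\varepsilon_l$ be independent uniform signs, independent of $(s_l)$. We claim that, for $a,b<c$,
\begin{equation}
\label{split}
\frac{\rho_{q,r}}{q+r-1}=\E\Big[\varepsilon_{\nu(a,c)}\big(1-u(a,c)\big)^{q-1}\cdot\varepsilon_{\nu(c,b)}\,u(c,b)^{r-1}\Big].
\end{equation}
Averaging over the signs leaves the indicator of the event $\nu(a,c)=\nu(c,b)$. The intervals $(a,c)$ and $(b,c)$ are nested, so this event means that the first point to land in the longer one lands in the shorter one. Let $y$ be the distance of that point from $c$, and put $A=c-a$, $B=c-b$. The expectation equals
\[\frac1{\max(A,B)}\int_0^{\min(A,B)}\Big(\frac yA\Big)^{q-1}\Big(\frac yB\Big)^{r-1}dy.\]
This is $\theta^q/(q+r-1)$ if $B\leq A$ and $\theta^{-r}/(q+r-1)$ if $B\geq A$, which proves \eqref{split}.

Hence $\chi_j\rho_{q,r}$ is an average of products of a symbol in $(\lambda_{j-1},\lambda_j)$ and a symbol in $(\lambda_j,\lambda_{j+1})$. These symbols have uniformly bounded norms by Lemmas \ref{compare} and \ref{first}, and rule (a) applies.
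\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We assume $\|g^{(n)}\|_\infty\leq1$ and use induction on $k$, with $n$ fixed. For $k=1$, the Hermite--Genocchi formula reads
\[\phi(\lambda,\mu)=\int_0^1\frac{(1-y)^{m_0-1}y^{m_1-1}}{(m_0-1)!\,(m_1-1)!}\,g^{(n)}\big(\lambda+y(\mu-\lambda)\big)\,dy.\]
Thus $\phi$ is a constant multiple of $\E\big[(1-u)^{m_0-1}u^{m_1-1}g^{(n)}(\tau)\big]$, and the bound follows from Lemma \ref{first} and (c).

Let $k\geq2$. The largest of the variables has $\chi_j=1$, so
\[1=\sum_{j=0}^k\chi_j\prod_{l<j}(1-\chi_l).\]
Multiplication by $\chi_l$ is bounded for $\sN$, by (a) and Lemma \ref{compare}. It is therefore enough to bound $\sN(\chi_j\phi)$ for a fixed $j$. We use the abbreviations \eqref{abc} and the weight
\[w(\theta):=\begin{cases}1-\frac12\theta^n,&0<\theta\leq1,\\ \frac12\theta^{-n},&\theta\geq1.\end{cases}\]
We have $w(\theta)+w(1/\theta)=1$. Exchanging $a$ and $b$ turns $\theta$ into $1/\theta$ and $\rho_{q,r}$ into $\rho_{r,q}$. By this symmetry, it suffices to bound $\sN(\chi_jw(\theta)\phi)$.

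For any list $Z$ of $n-1$ nodes,
\begin{equation}
\label{insert}
g^{[n]}(Z,a,c)=\theta\,g^{[n]}(Z,b,c)+(1-\theta)\,g^{[n]}(Z,a,b).
\end{equation}
This is the identity $G(c)-G(a)=(G(c)-G(b))+(G(b)-G(a))$ for $G=g^{[n-1]}(Z,\cdot)$, divided by $c-a$. Apply \eqref{insert} to $\phi$, and again to each resulting term in which both $a$ and $c$ still occur. Each application replaces one copy of $a$ or $c$ by $b$, and there are at most $n$ such copies at the start. So each branch stops after at most $n-1$ applications. Each removal of $a$ contributes a factor $\theta$.

Consequently, $\phi$ is a linear combination, with coefficients depending only on $m_0,\dots,m_k$, of terms
\[\theta^q\psi,\qquad 0\leq q\leq n-1.\]
Here $\psi$ is a divided difference of the kind in the theorem, in all the variables except one. The missing variable is $a$ or $c$, and it is $c$ whenever $q=0$. By (b) and the induction hypothesis, $\sN(\psi)\leq C$. Checking the cases $\theta<1$ and $\theta>1$ separately, we find that, where $\chi_j=1$,
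\begin{align*}
w(\theta)\,\theta^q&=\rho_{q,n-q}-\tfrac12\rho_{n+q,n-q}\qquad(1\leq q\leq n-1),\\
w(\theta)&=\tfrac12\rho_{n,n}+(1-\rho_{n,n})\one_{a<b}.
\end{align*}
For $q\geq1$, the first identity and Lemma \ref{separate} give $\sN(\chi_jw(\theta)\theta^q\psi)\leq C$. For $q=0$, the function $\one_{a<b}\psi$ does not depend on $c$, and $a,b$ become neighbors when $c$ is removed. So (b), followed by (a) and the induction hypothesis, gives $\sN(\one_{a<b}\psi)\leq C$. The second identity and Lemma \ref{separate} now give $\sN(\chi_jw(\theta)\psi)\leq C$.
\end{proof}

It remains to pass from the line to the circle.

\begin{lemma}
\label{Cayley}
For a polynomial $f$ and $\omega\in\T$, put
\[\kappa_\omega(\lambda):=\omega\,\frac{\lambda-\i}{\lambda+\i},\qquad g_\omega(\lambda):=2\i\,\omega^{-n}(\lambda+\i)^{n-1}f(\kappa_\omega(\lambda)),\qquad\lambda\in\R.\]
If $z_j=\kappa_\omega(\lambda_j)$, then
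\begin{equation}
\label{Bol}
g_\omega^{[n]}(\lambda_0,\dots,\lambda_n)=f^{[n]}(z_0,\dots,z_n)\prod_{j=0}^n(1-\bar\omega z_j).
\end{equation}
In particular, $\|g_\omega^{(n)}\|_\infty\leq2^{n+1}\|f^{(n)}\|_\infty$.
\end{lemma}

\begin{proof}
We have
\[\lambda_j-\lambda_l=\frac{(\lambda_j+\i)(\lambda_l+\i)}{2\i\omega}\,(z_j-z_l),\qquad 1-\bar\omega z_j=\frac{2\i}{\lambda_j+\i}.\]
Substitution in \eqref{Lagrange} gives \eqref{Bol} for distinct nodes, and continuity gives it for all nodes. Taking all nodes equal yields the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MainEst}]
(i) By Lemma \ref{tomatrices}, it suffices to prove \eqref{general} for $U=\operatorname{diag}(z_1,\dots,z_d)$ with $z_i\in\T$. Fix $d\times d$ matrices $X,Y$, and let $\beta$ be the exponent conjugate to $\alpha/n$. For an array $\Phi$ indexed by $(i_0,\dots,i_n)$, put
\[\langle\Phi\rangle:=\sum_{i_0,\dots,i_n=1}^d\Phi(i_0,\dots,i_n)\,X(i_0,i_1)\cdots X(i_{n-1},i_n)\,Y(i_n,i_0).\]
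By \eqref{PolDer}, $\tr(D_n(f;U,X)Y)=n!\,\langle f^{[n]}(z_{i_0},\dots,z_{i_n})\rangle$.

Theorem \ref{line} with $k=n$ and exponents $(\alpha,\dots,\alpha,\beta)$ gives
\begin{equation}
\label{real}
\big|\langle g^{[n]}(\lambda_{i_0},\dots,\lambda_{i_n})\rangle\big|\leq C\|g^{(n)}\|_\infty\|X\|_\alpha^n\|Y\|_\beta
\end{equation}
for arbitrary real $\lambda_1,\dots,\lambda_d$. Indeed, we may move the nodes slightly, separately in each of the $n+1$ positions, so that they all become distinct, and then use the continuity of $g^{[n]}$.

For $\omega\in\T\setminus\{z_1,\dots,z_d\}$, apply \eqref{real} to $g_\omega$ and the real numbers $\lambda_i=\kappa_\omega^{-1}(z_i)$. By Lemma \ref{Cayley},
\[\bigg|\Big\langle f^{[n]}(z_{i_0},\dots,z_{i_n})\prod_{j=0}^n(1-\bar\omega z_{i_j})\Big\rangle\bigg|\leq2^{n+1}C\|f^{(n)}\|_\infty\|X\|_\alpha^n\|Y\|_\beta.\]
The product is a polynomial in $\bar\omega$ with constant term $1$, so its mean over $\omega\in\T$ is $1$. Averaging over $\omega$ and taking the supremum over $\|Y\|_\beta\leq1$, we obtain \eqref{general} with $c_{n,\alpha}=n!\,2^{n+1}C$.

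(ii) For $V,W\in S^n$, we have
\begin{equation}
\label{weighted}
\big|\tr\big(WD_{n-1}(f';U_t,V)\big)\big|\leq c_n\|f^{(n)}\|_\infty\|W\|_n\|V\|_n^{n-1}.
\end{equation}
For $n\geq2$, this is H\"older's inequality and part (i) for the order $n-1$ and $\alpha=n$, with $c_n:=c_{n-1,n}$. For $n=1$, it holds with $c_1:=1$ by von Neumann's inequality $\|f'(U_t)\|\leq\|f'\|_\infty$. Take $W=V$ and apply Lemma \ref{TrDer}.
\end{proof}

\begin{remark}
\label{alpha}
The constant in (i) cannot be independent of $\alpha$; this fact is not used elsewhere. Otherwise, letting $\alpha\to\infty$ gives $\|D_n(f;U,X)\|\leq c\|f^{(n)}\|_\infty\|X\|^n$ in the operator norm for matrices. By homogeneity in $X$ and continuity in $U$, this holds for all $X$ and all contractions $U$. Let $S$ be a truncated shift of size greater than $\deg f$. Take $U=S^*\oplus S\oplus\dots\oplus S$, with $n+1$ blocks, and let $X$ have the blocks $Y,I,\dots,I$ just above the diagonal. If $f^{(n)}=\sum b_mz^m$, then by \eqref{PolDer} the $(0,0)$ entry of the upper right block of $D_n(f;U,X)$ is
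\[\sum_{j,k\geq0}b_{j+k}\binom{k+n-1}{n-1}\binom{j+k+n}{n}^{-1}Y(j,k).\]
Let $Y$ have suitable unimodular entries where $j+k=3\cdot4^r$ and $4^r\leq j,k\leq2\cdot4^r$, and zeros elsewhere. Then $\|Y\|\leq1$, and we get $\sum_r|b_{3\cdot4^r}|\leq c'\|\sum b_mz^m\|_\infty$. Fej\'er means extend this to $H^\infty$. That is impossible, because the coefficients $b_{3\cdot4^r}$ of an $H^\infty$ function can form any square summable sequence \cite{Fournier}.
\end{remark}

\section{Proof of Theorem \ref{existence}.}
\label{sec3}

Give the space of polynomials the norm $\|\cdot\|_\infty$. We say that a linear functional $\ell$ on it \emph{has a density} $\eta\in L^1(\T)$ if $\ell(h)=\int_\T h(z)\eta(z)\,dz$ for all polynomials $h$. The following facts are standard.

\begin{lemma}
\label{density}
\begin{enumerate}
\item If $\sum_{m\geq0}|\ell(z^m)|^2<\infty$, then $\ell$ has a density.
\item If $\ell$ has a density, then it has one with $\int_\T|\eta|\,|dz|=\|\ell\|$.
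\item A norm limit of functionals with densities has a density.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\eta=(2\pi\i)^{-1}\sum_m\ell(z^m)z^{-m-1}\in L^2(\T)$.

(ii) By the Hahn--Banach theorem, $\ell$ is given by a measure $\mu$ on $\T$ of total variation $\|\ell\|$. If $\eta$ is a density, then $d\mu-\eta\,dz$ annihilates the polynomials. By the theorem of F.~and M.~Riesz, such a measure is absolutely continuous. Hence so is $\mu$.

(iii) Write the limit as $\sum_k\ell_k$, where each $\ell_k$ has a density and $\sum_k\|\ell_k\|<\infty$. Then add the densities provided by (ii).
\end{proof}

The required square summability comes from the convexity of the unit ball.

\begin{lemma}
\label{smooth}
In Notations \ref{hyp}, for $0<t<1$ and $x\in\sH$,
\[\sum_{k_1,\dots,k_n\geq0}\big\|VU_t^{k_1}VU_t^{k_2}\cdots VU_t^{k_n}x\big\|^2\leq\frac{\|x\|^2}{t^n(1-t)^n}.\]
\end{lemma}

\begin{proof}
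Since $U_t=(1-t)U_0+tU_1$, we have
\[t(1-t)\|Vy\|^2=(1-t)\|U_0y\|^2+t\|U_1y\|^2-\|U_ty\|^2\leq\|y\|^2-\|U_ty\|^2.\]
Put $y=U_t^kx$ and sum over $k\geq0$. The right side telescopes, which proves the case $n=1$. For general $n$, apply this case to the sums over $k_1,\dots,k_n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
For $W\in S^n$ and a polynomial $h=f^{(n)}$, put
\[\ell_{t,W}(h):=\tr\big(WD_{n-1}(f';U_t,V)\big).\]
By \eqref{PolDer}, this depends on $f$ only through $h$. By \eqref{weighted}, we have $\|\ell_{t,W}\|\leq c_n\|W\|_n\|V\|_n^{n-1}$. The function $t\mapsto D_n(f;U_t,V)$ is a polynomial with coefficients in $S^1$. Hence Taylor's formula and Lemma \ref{TrDer} give
\[\tr R_n(f,U_0,V)=L(f^{(n)}),\qquad L:=\int_0^1\frac{(1-t)^{n-1}}{(n-1)!}\,\ell_{t,V}\,dt.\]
In particular, $\|L\|\leq c_n\|V\|_n^n/n!$. By Lemma \ref{density}(ii), it remains to show that $L$ has a density.

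Let $(e_i)$ be an orthonormal basis of $\sH$, and let $P_r$ be the projection onto the span of the $e_i$ with $i\leq r$. For $r\geq2$, put
\[L_r:=\int_{1/r}^{1-1/r}\frac{(1-t)^{n-1}}{(n-1)!}\,\ell_{t,P_rV}\,dt.\]
Then
\[\|L-L_r\|\leq c_n\|V\|_n^{n-1}\Big(\|V-P_rV\|_n+\frac2r\|V\|_n\Big)\longrightarrow0.\]

If $f^{(n)}=z^m$, we may take $f'=\frac{m!}{(m+n-1)!}z^{m+n-1}$. Then \eqref{PolDer} shows that $VD_{n-1}(f';U_t,V)$ is the arithmetic mean of the $\binom{m+n-1}{n-1}$ operators $VU_t^{k_1}\cdots VU_t^{k_n}$ with $k_1+\dots+k_n=m$. A mean of nonnegative numbers is at most the square root of the sum of their squares, so
\[|\ell_{t,P_rV}(z^m)|\leq\sum_{i\leq r}\bigg(\sum_{k_1+\dots+k_n=m}\big\|VU_t^{k_1}\cdots VU_t^{k_n}e_i\big\|^2\bigg)^{1/2}.\]
By Lemma \ref{smooth}, the sequence $(\ell_{t,P_rV}(z^m))_{m\geq0}$ has $\ell^2$-norm at most $r(t(1-t))^{-n/2}$, which is bounded for $1/r\leq t\leq1-1/r$. Hence $(L_r(z^m))_{m\geq0}$ is square summable. By Lemma \ref{density}(i), each $L_r$ has a density, and by Lemma \ref{density}(iii), so does $L$.
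\end{proof}

\end{document}
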